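\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\LS}{\operatorname{LS}(\K)}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

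\title[Superstability in tame AECs: a short proof]{A short proof that the definitions of superstability agree in tame abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grossberg and Vasey proved that six definitions of superstability agree, with thresholds below the Hanf number, in any stable tame abstract elementary class (AEC) with a monster model. We give a short proof of all the implications that quotes no earlier result on superstability. The main step is:

\begin{thm}
Suppose that a tame AEC with a monster model is stable in a sufficiently large cardinal $\mu$ and has no long splitting chains there. Then it has an Ehrenfeucht--Mostowski blueprint of size $\mu^+$ such that the model built on a linear order realizes all Galois types over the model built on any proper suborder.
\end{thm}

Solvability, uniqueness of limit models, and the symmetry axiom of good frames are all read off from this blueprint.
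\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Superstability of a first-order theory can be recognized from the local character of forking, from the stability spectrum, or from the behavior of saturated models \cite{She90}. Each description suggests a definition for abstract elementary classes (AECs). Grossberg and Vasey \cite{GV17} showed that six such definitions agree in stable tame AECs with a monster model. Their proof completes a cycle of implications spread over several long papers and Shelah's books. The aim of this paper is to prove the whole equivalence directly.

\begin{notation}
For an AEC $\K$, $H_1$ denotes $\beth_{(2^{\LS})^+}$.
\end{notation}

We go through two theorems. In both, $\K$ is $\LS$-tame and has a monster model, $\mu \ge 2^{\LS}$ is a stability cardinal, and $\K$ does not have the $\LS$-order property of length $\mu^+$. If $\K$ is stable at all, then such $\mu$ are unbounded in $H_1$.

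\textbf{Theorem \ref{limit-thm}.}
If $\lambda > \mu$ and all limit models of size $\lambda$ are $\mu^+$-saturated, then $\K$ has no long splitting chains in $\lambda$.

\textbf{Theorem \ref{blueprint-thm}.}
If $\K$ has no long splitting chains in $\mu$, then $\K$ has a blueprint $\Phi$ of size $\mu^+$ such that $\EM_{\tau(\K)} (I, \Phi)$ realizes every type over $\EM_{\tau(\K)} (J, \Phi)$ whenever $J \subsetneq I$.

They lead to the main result of Grossberg and Vasey, with the original bounds:

\begin{cor}[Main Corollary, 1.3 in \cite{GV17}]\label{main-cor}
Suppose that $\K$ is an $\LS$-tame AEC which has a monster model and is stable in some cardinal $\ge \LS$. For $1 \le \ell \le 7$, let $(\ell)$ assert that there is $\mu_\ell < H_1$ such that the $\ell$th statement below holds for all $\lambda \ge \mu_\ell$.
\begin{enumerate}
\item $\K$ has no long splitting chains in $\lambda$.
\item Some skeleton of $\K_\lambda$ carries a good $\lambda$-frame.
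\item $\K$ has a unique limit model of size $\lambda$.
\item $\K$ has a superlimit of size $\lambda$.
\item Increasing chains of $\lambda$-saturated models have $\lambda$-saturated unions.
\item $\K$ is $(\lambda, \mu_6)$-solvable.
\item $\K$ is stable in $\lambda$.
\end{enumerate}
Then (1)--(6) are equivalent, and they imply (7).
\end{cor}

\begin{remark}
The proof gives uniform $(\mu^+, \mu^+)$-solvability, where \cite[4.9]{GV17} has $(\beth_{\omega+2}(\mu))^+$ in place of $\mu^+$. It also gives uniqueness of limit models over their base. See Corollary \ref{solv-cor}.
\end{remark}

The idea behind Theorem \ref{blueprint-thm} is as follows. Inside a very large saturated model $M$, attach to each type a Morley sequence indexed by the elements of $M$. Over a small submodel, only a few terms of the sequence have the wrong type. Add functions naming the terms of the sequences \emph{and the exceptional indices}. A point outside a substructure is then never exceptional for it, and so indexes realizations of the types over it. This property can be checked on finitely generated substructures, so it passes to Ehrenfeucht--Mostowski (EM) models.

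Let us compare this with the known proofs. That (1) implies (7) is due to Vasey \cite{Vas16b}. Boney and Vasey \cite{BV17} obtain (5) from (1) by developing averages in the Galois Morleyization. A second route, which gives sharper cardinals, goes through towers and symmetry of splitting \cite{Van16, VV17}. Condition (2) then comes from the frame constructions of \cite{Vas16b, Vas16a}, and (3) from the analysis of towers or from Shelah's theorem on limit models in good frames \cite[II.4.8]{She09a}. The way back to (1) uses averages in \cite{GV17} and was much shortened in \cite[Section 4]{Vas18}. The only proof of (6) from (1) that we know of is the one in \cite{GV17}. It builds on \cite{BV17, Vas16a}, characterizes forking by averages, and verifies the AEC axioms for a class of linearly ordered expansions carrying Morley sequences and their chains of witnesses. Leung \cite{Leu21} improves the cardinals in many of the implications, but the solvability he derives allows the blueprint to be as large as the model.

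The present proof needs no Galois Morleyization, towers, auxiliary AEC, or structure theory of frames. One convergence lemma gives both (5) and the blueprint, and (2), (3), (4), (6) follow from these two. The same lemma leads back from (2) to (5).

Several ingredients are known, and we reprove them in the form we need. Invariant types are borrowed from first-order model theory. Lemma \ref{inv-lem} recasts uniqueness and extension for nonsplitting \cite[Section 6]{GV06}. Lemma \ref{conv-lem} is Shelah's convergence argument \cite[Chapter V.A]{She09b}, and its use for unions of saturated models follows \cite{Har75, She90, BV17}. Lemmas \ref{lc-lem} and \ref{ext-lem} follow \cite{Vas16b}. The case of short chains in Theorem \ref{limit-thm} is Vasey's argument from \cite{Vas18}. The end of the proof of Theorem \ref{frame-thm} is the usual proof that basic types suffice for saturation, see \cite[2.5.8]{JS13}. Coding Morley sequences by functions to get solvability is the idea of Grossberg and Vasey, who point to \cite{BGS99}. What we believe to be new is naming the exceptional indices, the resulting Theorem \ref{blueprint-thm}, and the deduction of the other conditions from it.

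Beyond the basics of AECs \cite{Bal09}, we rely only on Facts \ref{basic-fact}, \ref{stab-fact}, and \ref{morley-fact}, none of which concerns superstability. Sections \ref{inv-sec} and \ref{solv-sec} each open with a hypothesis that stays in force for that section.

\section{Preliminaries}

We fix an AEC $\K$ with a \emph{monster model} $\sea$, that is, with amalgamation, joint embedding, and arbitrarily large models. A \emph{model} is a set-sized $\lea$-substructure of $\sea$ of size at least $\LS$. Thus inclusion between models coincides with $\lea$, and isomorphisms between models extend to automorphisms of $\sea$. We write $\gtp (\bar a / A)$ for the orbit of $\bar a$ under $\Aut (\sea / A)$, and $\gS (M)$ for the set of types of single elements over $M$. The class is \emph{stable in $\lambda$} if $|\gS (M)| \le \lambda$ for all $M \in \K_\lambda$. It is \emph{$\LS$-tame} if distinct members of $\gS (M)$ always differ over a submodel of size $\LS$. Increasing chains need not be strictly increasing, and $M_\delta$ denotes the union of $\seq{M_i : i < \delta}$ when $\delta$ is a limit.

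\subsection{Limit and saturated models}

A model $N \ge_{\K} M$ is \emph{universal over $M$} if every extension of $M$ of size $\|M\|$ embeds into $N$ over $M$. For a limit $\delta < \lambda^+$, a \emph{$(\lambda, \delta)$-limit over $M_0$} is the union of an increasing continuous chain $\seq{M_i : i < \delta}$ in $\K_\lambda$ with each $M_{i+1}$ universal over $M_i$. For $\lambda > \LS$, $M$ is \emph{$\lambda$-saturated} if it realizes all types over its submodels of size less than $\lambda$, and \emph{saturated} if it is $\|M\|$-saturated. Clearly a $(\lambda, \nu^+)$-limit is $\nu^+$-saturated for $\LS \le \nu < \lambda$. A model $M \in \K_\lambda$ is \emph{superlimit} if every member of $\K_\lambda$ embeds properly into $M$, and every increasing chain of copies of $M$ of length less than $\lambda^+$ has union isomorphic to $M$.

\begin{fact}[see {\cite[II.1]{She09a}} or \cite{Bal09}]\label{basic-fact} \
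\begin{enumerate}
\item\label{univ} If $\seq{M_i : i \le \lambda}$ is increasing continuous in $\K_\lambda$ and each $M_{i+1}$ realizes all types over $M_i$, then $M_\lambda$ is universal over $M_0$. Hence universal extensions and limit models exist in every stability cardinal.
\item\label{lim} Any two $(\lambda, \delta)$-limits are isomorphic. If both are $(\lambda, \delta)$-limits over $M_0$, then they are isomorphic over $M_0$.
\item\label{sat} Let $M$ be $\lambda$-saturated. Every model $N$ of size at most $\lambda$ embeds into $M$, and the embedding can be chosen to fix a given common submodel of $M$ and $N$ of size less than $\lambda$. Saturated models of the same size are isomorphic.
\end{enumerate}
\end{fact}

\subsection{Splitting and the order property}

\begin{defin}
Let $M \lea N$ with $M \in \K_\lambda$. A type $p \in \gS (N)$ \emph{$\lambda$-splits over $M$} if there are $N_1, N_2 \in \K_\lambda$ between $M$ and $N$, and $f : N_1 \cong_M N_2$, with $f (p \rest N_1) \ne p \rest N_2$. The class has \emph{no long splitting chains in $\lambda$} if, whenever $\delta < \lambda^+$ is a limit and $\seq{M_i : i < \delta}$ is increasing in $\K_\lambda$ with each $M_{i+1}$ universal over $M_i$, no type over $M_\delta$ $\lambda$-splits over all the $M_i$.
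\end{defin}

We say that $\K$ has the \emph{$\LS$-order property of length $\chi$} if there are tuples $\seq{\bar c_i : i < \chi}$ of length $\LS$ such that $\gtp (\bar c_i \bar c_j / \emptyset) \ne \gtp (\bar c_{j'} \bar c_{i'} / \emptyset)$ whenever $i < j$ and $i' < j'$.

\begin{fact}[4.13 in \cite{Vas16c} and I.4.5(3) in \cite{She99}]\label{stab-fact}
If $\K$ is $\LS$-tame and stable in some cardinal $\ge \LS$, then there is an infinite $\chi < H_1$ such that $\K$ does not have the $\LS$-order property of length $\chi$ and is stable in every infinite $\lambda = \lambda^\chi$.
\end{fact}

\subsection{Skeletons and good frames}

A \emph{skeleton} of $\K_\lambda$ \cite[5.3]{Vas16a} is an abstract class $\K'$ contained in $\K_\lambda$ with three properties: its order implies $\lea$; it is \emph{dense} (each member of $\K_\lambda$ has an extension in $\K'$); and each strictly $\lea$-increasing chain in $\K'$ of length less than $\lambda^+$ has a strict $\le_{\K'}$-upper bound.

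To carry a good $\lambda$-frame, $\K'$ must generate an AEC with amalgamation, joint embedding, no maximal models, and stability in $\lambda$. In that case $\le_{\K'}$ is the restriction of $\lea$ (apply coherence to an upper bound of a two-element chain), and by density types in $\K'$ are the same as in $\K$. So these requirements together say exactly that $\K$ is stable in $\lambda$ and that $\K'$ is a dense subclass of $\K_\lambda$, ordered by $\lea$ and closed under isomorphisms and unions of chains of length less than $\lambda^+$.

\begin{defin}[{\cite[II.2.1]{She09a}}, {\cite[8.1]{Vas16a}}]
A \emph{good $\lambda$-frame} on such a $\K'$ consists of a class of nonalgebraic \emph{basic} types and a relation ``$p$ does not fork over $M$'', for basic $p \in \gS (N)$ and $M \lea N$. Both are invariant under isomorphisms and satisfy the following, where all models are in $\K'$.
\begin{enumerate}
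\item Density: if $M \lea N$ and $M \neq N$, some element of $N$ has a basic type over $M$.
\item Monotonicity and transitivity: for $M \lea M' \lea N$, a type $p \in \gS (N)$ does not fork over $M$ if and only if $p$ does not fork over $M'$ and $p \rest M'$ does not fork over $M$.
\item Extension and uniqueness: for $M \lea N$, each basic type over $M$ has exactly one extension to $N$ that does not fork over $M$.
\item Local character: a basic type over the union of an increasing chain does not fork over some member of the chain.
\item Continuity: if $\seq{M_i : i < \delta}$ is increasing, $p \in \gS (M_\delta)$, and each $p \rest M_i$ does not fork over $M_0$, then $p$ is basic and does not fork over $M_0$.
\item Symmetry: if $\gtp (a / M_2)$ does not fork over $M$, and $b \in M_2$ has a basic type over $M$, then $\gtp (b / M_1)$ does not fork over $M$ for some $M_1$ containing $M$ and $a$.
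\end{enumerate}
\end{defin}

As in \cite{GV17}, we do not ask that every nonalgebraic type be basic.

\subsection{Solvability}

If $\Phi$ is proper for linear orders, $\EM (I, \Phi)$ denotes the structure generated by the linear order $I$, viewed as a sequence of distinct quantifier-free indiscernibles with the types prescribed by $\Phi$. We abbreviate the reduct $\EM_{\tau (\K)} (I, \Phi)$ to $E (I)$. We call $\Phi$ a \emph{blueprint for $\K$} if $E (J) \lea E (I)$ whenever $J \subseteq I$. Its \emph{size} is that of its vocabulary.

\begin{defin}[IV.1.4 in \cite{She09a}]
For $\LS \le \chi \le \lambda$, $\K$ is \emph{$(\lambda, \chi)$-solvable} if it has a blueprint of size at most $\chi$ such that $E (I)$ is superlimit whenever $|I| = \lambda$. It is \emph{uniformly} so if one blueprint works for all cardinals $\ge \lambda$.
\end{defin}

\begin{fact}[Morley \cite{Mor65}, see {\cite[Appendix A]{Bal09}}]\label{morley-fact}
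Let $\chi$ be infinite and let $M^\ast$ be a structure of size at least $\beth_{(2^\chi)^+}$ in a vocabulary of size at most $\chi$. There is $\Phi$ proper for linear orders, in the same vocabulary, such that every finitely generated substructure of every $\EM (I, \Phi)$ embeds into $M^\ast$.
\end{fact}

\section{Invariant types in stable AECs}\label{inv-sec}

In this section we prove the convergence lemma and the two results that lead back to no long splitting chains.

\begin{hypothesis}\label{stable-hyp} \
\begin{enumerate}
\item $\K$ has a monster model and is $\LS$-tame.
\item $\mu \ge 2^{\LS}$ and $\K$ is stable in $\mu$.
\item $\K$ does not have the $\LS$-order property of length $\mu^+$.
\end{enumerate}
\end{hypothesis}

A model is \emph{small} if it has size at most $\mu$. The order property enters only through the next lemma.

\begin{lem}\label{order-lem}
There are no elements $a_i$, models $B_i \in \K_{\LS}$, and types $p_i \in \gS (B_i)$, for $i < \mu^+$, such that for $i \ne j$, $a_j$ realizes $p_i$ if and only if $i < j$.
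\end{lem}
\begin{proof}
Otherwise let $\bar b_i$ enumerate $B_i$ in length $\LS$, and let $r_i := \gtp (a \bar b_i / \emptyset)$ for $a$ realizing $p_i$. Then $a_j$ realizes $p_i$ if and only if $a_j \bar b_i$ realizes $r_i$. There are at most $2^{\LS} \le \mu$ possibilities for $r_i$, so we may assume that it is constant. Now $\seq{a_i \bar b_i : i < \mu^+}$ witnesses the order property.
\end{proof}

\begin{defin}
An \emph{invariant type} $\bp$ assigns to each small model $B$ a type $\bp \rest B \in \gS (B)$, compatibly with restriction, so that for some $M_0 \in \K_\mu$:
\[
f (\bp \rest B) = \bp \rest f[B] \quad \text{for all small } B \text{ and all } f \in \Aut (\sea / M_0).
\]
We call $M_0$ a \emph{base} of $\bp$, and say that $\bp$ is \emph{based on} any model containing a base. For a model $N$ of any size, $a \models \bp \rest N$ means that $a$ realizes $\bp \rest B$ for all small $B \lea N$. If there is such an $a$, we say that $\bp$ is \emph{realized over $N$}. By tameness all such $a$ then have the same type over $N$, which we denote by $\bp \rest N$.
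\end{defin}

\begin{notation}
For $M \lea N$ of size at least $\mu$, write $M \lhd N$ if every $M_0 \lea M$ of size $\mu$ has a universal extension inside $N$. This holds if $N$ is universal over $M$, and also if $N$ is $\mu^+$-saturated.
\end{notation}

\begin{lem}\label{inv-lem} \
\begin{enumerate}
\item\label{uq} (Uniqueness) If $M \lhd N$, the invariant types $\bp$ and $\bq$ are based on $M$, and some element realizes both over $N$, then $\bp = \bq$.
\item\label{ns} If $M_0 \lhd N$, $M_0 \in \K_\mu$, and $p \in \gS (N)$ does not $\mu$-split over $M_0$, then $p = \bp \rest N$ for some $\bp$ with base $M_0$.
\item\label{coheir} Let $M \lea N$ and $p \in \gS (N)$. If $p \rest B$ is realized in $M$ for every $B \lea N$ of size $\LS$, then $p$ does not $\|M\|$-split over $M$.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
\item Take a common base $M_0 \lea M$. Any small model can be moved into $N$ by an automorphism fixing $M_0$, and there $\bp$ and $\bq$ agree.
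\item For a small $B \ge_{\K} M_0$, choose $f \in \Aut (\sea / M_0)$ with $f[B] \lea N$ and set $\bp \rest B := f^{-1} (p \rest f[B])$. By nonsplitting this does not depend on $f$. Hence it is invariant, is compatible with restriction, and agrees with $p$ when $B \lea N$. Define $\bp$ on the other small models by restriction.
\item Let $f : N_1 \cong_M N_2$ with $M \lea N_1, N_2 \lea N$, and let $B \lea N_1$ have size $\LS$. Some $a \in M$ realizes $p$ over a model containing $B \cup f[B]$. As $f (a) = a$, we get $f (p \rest B) = p \rest f[B]$. By tameness, $f (p \rest N_1) = p \rest N_2$. \qedhere
\end{enumerate}
\end{proof}

\begin{lem}[Convergence]\label{conv-lem}
Let $\nu \ge \mu$ be a stability cardinal and let $M$ be $\nu^+$-saturated. Let $\bp$ be based on $M$ and realized over every model of size $\nu$ (this is automatic if $\nu = \mu$). Then there is a sequence $\seq{a_i : i < \nu^+}$ in $M$ such that
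\[
|\{i < \nu^+ : a_i \not\models \bp \rest N\}| \le \|N\|
\]
for every model $N$ whose size is a stability cardinal $\ge \mu$. In particular, $\bp \rest N$ is realized in $M$ for every $N \in \K_\nu$.
\end{lem}
\begin{proof}
Inside $M$, build an increasing chain $\seq{M_i : i < \nu^+}$ in $\K_\nu$ such that $\bp$ is based on $M_0$ and each $M_{i+1}$ is universal over $M_i$. Pick $a_i \in M_{i+1}$ realizing $\bp \rest M_i$.

Suppose that $N$ is a counterexample. By stability in $\|N\|$, there is a set $S$ of indices, of order type $\mu^+$, such that the $a_i$ with $i \in S$ have the same type over $N$ and do not realize $\bp$ over $N$. By tameness there is $B \lea N$ of size $\LS$ such that none of them realizes $\bp \rest B$. For $i \in S$, choose $f_i \in \Aut (\sea / M_i)$ with $B_i := f_i[B] \lea M_{i+1}$.

Let $i, j \in S$. If $i < j$, then $B_i \lea M_j$, so $a_j$ realizes $\bp \rest B_i$. If $j < i$, then $f_i$ fixes $a_j$, so $a_j$ does not realize $f_i (\bp \rest B) = \bp \rest B_i$. This contradicts Lemma \ref{order-lem}.
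\end{proof}

\begin{thm}\label{limit-thm}
Assume Hypothesis \ref{stable-hyp}. If $\lambda > \mu$ and all limit models of size $\lambda$ are $\mu^+$-saturated, then $\K$ has no long splitting chains in $\lambda$.
\end{thm}
\begin{proof}
Let $\seq{M_i : i < \delta}$ and $p \in \gS (M_\delta)$ be a counterexample. Passing to a cofinal subchain, we may assume that $\delta$ is regular. By Lemma \ref{inv-lem}(\ref{coheir}), for each $i < \delta$ there is $B_i \lea M_\delta$ of size $\LS$ such that $p \rest B_i$ is not realized in $M_i$.

If $\delta \le \mu$, then some small $B \lea M_\delta$ contains all the $B_i$. As $M_\delta$ is a limit model, $p \rest B$ is realized in $M_\delta$, hence in some $M_i$. This is a contradiction.

If $\delta > \mu$, thin out the chain so that $B_i \lea M_{i+1}$, and pick $a_i \in M_{i+1}$ realizing $p \rest M_i$. For $i < j$, $a_j$ realizes $p \rest B_i$. For $j < i$ it does not, since it lies in $M_i$. This contradicts Lemma \ref{order-lem}.
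\end{proof}

\begin{thm}\label{frame-thm}
Assume Hypothesis \ref{stable-hyp}. If a skeleton $\K'$ of $\K_\mu$ carries a good $\mu$-frame, then increasing chains of $\mu^+$-saturated models have $\mu^+$-saturated unions.
\end{thm}
\begin{proof}
Let $\seq{M_i : i < \delta}$ be such a chain, with $\delta$ regular. The case $\delta > \mu$ is trivial, so let $\delta \le \mu$. For a fixed $i$, consider the sets $N \subseteq M_\delta$ of size $\mu$ such that $N \cap M_i$ is a model in $\K'$. They are closed under unions of chains of length less than $\mu^+$. By density of $\K'$ and saturation of $M_i$, they are cofinal among the subsets of $M_\delta$ of size $\mu$. The intersection $\mathcal{C}$ of these $\delta$ families is therefore closed and cofinal too. Each $N \in \mathcal{C}$ is the union of the chain $\seq{N \cap M_i : i < \delta}$, so it is a model in $\K'$.

\underline{Claim}: Every basic type $p$ over a model $N \in \mathcal{C}$ is realized in $M_\delta$.

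\underline{Proof of Claim}: By local character, $p$ does not fork over some $N' := N \cap M_i$. For $B \in \K'$ containing $N'$, let $\bp \rest B$ be the nonforking extension of $p \rest N'$. By density of $\K'$, we can define $\bp$ on the other small models by restriction. Invariance, monotonicity, and uniqueness in the frame show that $\bp$ is an invariant type with base $N'$ and that $\bp \rest N = p$. By Lemma \ref{conv-lem} with $\nu = \mu$, $p$ is realized in $M_i$. $\dagger_{\text{Claim}}$

It suffices to realize $\gtp (b / N_0)$ in $M_\delta$ for given $N_0 \in \mathcal{C}$ and $b \in \sea$. We try to build increasing continuous sequences of $N_\alpha \in \mathcal{C}$, $P_\alpha \in \K'$, and embeddings $f_\alpha : N_\alpha \to P_\alpha$, for $\alpha < \mu^+$, with $f_0$ an inclusion and $b \in P_0$. If $f_\alpha$ is onto, then $f_\alpha^{-1} (b)$ is the desired realization. If not, pick $c_\alpha \in P_\alpha$ with a basic type over $f_\alpha[N_\alpha]$. By the Claim, some automorphism $g$ extending $f_\alpha$ sends an element $d \in M_\delta$ to $c_\alpha$. Choose $N_{\alpha+1}$ containing $N_\alpha \cup \{d\}$ and $P_{\alpha + 1}$ containing $P_\alpha \cup g[N_{\alpha+1}]$, and let $f_{\alpha+1} := g \rest N_{\alpha+1}$.

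The $c_\alpha$ are distinct, since $c_\alpha$ is in the range of $f_{\alpha+1}$ but not in that of $f_\alpha$. If the construction ran for $\mu^+$ steps, Fodor's lemma would put $\mu^+$ of them in a single $P_\beta$, which has size $\mu$. So some $f_\alpha$ is onto.
\end{proof}

\section{From no long splitting chains to a blueprint}\label{solv-sec}

\begin{hypothesis}\label{ss-hyp}
Hypothesis \ref{stable-hyp} holds and $\K$ has no long splitting chains in $\mu$.
\end{hypothesis}

\begin{lem}\label{lc-lem}
Let $\delta$ be a limit and let $\seq{M_i : i < \delta}$ be increasing with $M_i \lhd M_{i+1}$ for all $i$. Then every $p \in \gS (M_\delta)$ is $\bp \rest M_\delta$ for some $\bp$ based on some $M_i$. In particular (take a constant chain), every type over a $\mu^+$-saturated $M$ is $\bp \rest M$ for a unique $\bp$ based on $M$.
\end{lem}
\begin{proof}
We may assume that $\delta$ is regular. First let $\delta \le \mu$. If the conclusion fails, then by Lemma \ref{inv-lem}(\ref{ns}) $p$ $\mu$-splits over every model of size $\mu$ contained in some $M_i$. Choose $N_i \lea M_{i+1}$ and $W_i \lea M_\delta$ in $\K_\mu$ by induction on $i < \delta$ as follows. Let $N_i$ be universal over a submodel of $M_i$ of size $\mu$ that contains $N_j$ and $W_j \cap M_i$ for all $j < i$. Let $W_i$ contain two models witnessing that $p$ $\mu$-splits over $N_i$. Then $N_{i+1}$ is universal over $N_i$, and $N_\delta$ contains every $W_i$. So $p \rest N_\delta$ $\mu$-splits over every $N_i$, contrary to Hypothesis \ref{ss-hyp}.

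If $\delta > \mu$, then every small submodel of $M_\delta$ lies in some $M_i$. Thus $M_\delta \lhd M_\delta$, and it suffices to apply the first case to the constant chain of length $\omega$ with value $M_\delta$.
\end{proof}

\begin{lem}\label{ext-lem}
For every $\lambda \ge \mu$, $\K$ is stable in $\lambda$ and every invariant type is realized over every $N \in \K_\lambda$.
\end{lem}
\begin{proof}
We use induction on $\lambda$; the case $\lambda = \mu$ is given. Let $\lambda > \mu$, let $N \in \K_\lambda$, and let $M_0 \in \K_\mu$ be arbitrary. By stability below $\lambda$, there is an increasing continuous chain $\seq{M_i : i \le \lambda}$ with $\|M_i\| = \mu + |i|$, each $M_{i+1}$ universal over $M_i$, and $N \lea M_\lambda$.

By Lemma \ref{lc-lem}, each $p \in \gS (M_\lambda)$ comes from an invariant type based on some $M_i$ with $i < \lambda$. By uniqueness, $p$ is determined by $i$ and $p \rest M_{i+1}$. Hence $|\gS (N)| \le |\gS (M_\lambda)| \le \lambda$.

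Now let $\bp$ have base $M_0$ and fix $a \models \bp \rest M_0$. We build an increasing continuous sequence of embeddings $f_i : M_i \to \sea$, for $i \le \lambda$, with $f_0$ the identity and $a \models \bp \rest f_i[M_i]$. Given $f_i$, extend it to $g \in \Aut (\sea)$. By the induction hypothesis there is $b \models \bp \rest g[M_{i+1}]$. Some $h \in \Aut (\sea / f_i[M_i])$ sends $b$ to $a$, and $f_{i+1} := hg \rest M_{i+1}$ works by invariance. At a limit $i$, Lemma \ref{lc-lem} gives $a \models \bq \rest f_i[M_i]$ with $\bq$ based on $f_j[M_j]$ for some $j < i$. As $a$ realizes both $\bp$ and $\bq$ over $f_{j+1}[M_{j+1}]$, we have $\bq = \bp$.

Finally, if $f \in \Aut (\sea)$ extends $f_\lambda$, then $f^{-1} (a) \models \bp \rest N$.
\end{proof}

From now on Lemma \ref{conv-lem} applies to every $\nu \ge \mu$ and every invariant type based on a $\nu^+$-saturated model.

\begin{lem}\label{union-lem}
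Let $\lambda > \mu$ and let $N$ be the union of a directed family $\mathcal{D}$ of $\lambda$-saturated models. Then $N$ is $\lambda$-saturated, and every $p \in \gS (N)$ is $\bp \rest N$ for some $\bp$ based on a member of $\mathcal{D}$.
\end{lem}
\begin{proof}
We use induction on $|\mathcal{D}|$. If $\mathcal{D}$ is finite, then $N \in \mathcal{D}$ and Lemma \ref{lc-lem} applies. Otherwise $\mathcal{D}$ is the union of an increasing chain of directed subfamilies $\mathcal{D}_i$ of smaller size, and each $N_i := \bigcup \mathcal{D}_i$ is $\lambda$-saturated. By Lemma \ref{lc-lem}, $p = \bp \rest N$ with $\bp$ based on some $N_i$. By the induction hypothesis for $p \rest N_i$ and uniqueness, $\bp$ is based on a member of $\mathcal{D}_i$. By Lemma \ref{conv-lem}, the restriction of $p$ to any submodel of size less than $\lambda$ is realized in $N_i$. Since every type over a submodel of $N$ extends to $N$, this shows that $N$ is $\lambda$-saturated.
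\end{proof}

We come to the central construction.

\begin{thm}\label{blueprint-thm}
Assume Hypothesis \ref{ss-hyp}. There is a blueprint $\Phi$ for $\K$ of size $\mu^+$ such that $E (I)$ realizes every type over $E (J)$ whenever $J \subsetneq I$.
\end{thm}
\begin{proof}
\underline{The expansion}: Let $\nu := \beth_{(2^{\mu^+})^+}$, and let $M$ be a $(\nu^+, \nu^+)$-limit, so that $M$ is saturated of size $\nu^+$. For each $\bp$ based on $M$, take the sequence given by Lemma \ref{conv-lem} and reindex it by the elements of $M$, as $\seq{a^{\bp}_c : c \in M}$. For finite $u \subseteq M$, choose by induction on $|u|$ a saturated $N_u \lea M$ of size $\mu^+$ containing $u$ and all $N_v$ with $v \subsetneq u$. By uniqueness and Lemma \ref{ext-lem}, the invariant types based on $N_u$ can be listed as $\seq{\bp_{u, \xi} : \xi < \mu^+}$. Hence the set of exceptional indices
\[
X_u := \{c \in M : a^{\bp}_c \not\models \bp \rest N_u \text{ for some } \bp \text{ based on } N_u\}
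\]
has size at most $\mu^+$. Identifying a finite tuple $u$ with its range, expand $M$ to $M^\ast$ by functions $e_\xi, h_\xi, g_\xi$ (one for each $\xi < \mu^+$ and each length of $u$) such that
\[
\{e_\xi (u) : \xi < \mu^+\} = N_u, \qquad \{h_\xi (u) : \xi < \mu^+\} \supseteq X_u, \qquad g_\xi (u, c) = a^{\bp_{u, \xi}}_c .
\]
Write $\operatorname{cl} (v)$ for the substructure generated by $v$. If $u \subseteq v$ are finite and $c \notin \operatorname{cl} (v)$, then $c \notin X_v$, so $g_\xi (u, c) \models \bp_{u, \xi} \rest N_v$. Also every type over $N_u$ is of the form $\bp_{u, \xi} \rest N_u$, by Lemma \ref{lc-lem}. Thus $M^\ast$ satisfies the following for all finite $u \subseteq v$:
\begin{itemize}
\item[(a)] $N_u = \{e_\xi (u) : \xi < \mu^+\}$ is a saturated member of $\K_{\mu^+}$ containing $u$, and $N_u \lea N_v$.
\item[(b)] If $c \notin \operatorname{cl} (u)$, then every type over $N_u$ is realized by some $g_\xi (u, c)$.
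\item[(c)] If $c \notin \operatorname{cl} (v)$, then each $g_\xi (u, c)$ realizes over $N_v$ an invariant type based on $N_u$.
\end{itemize}

\underline{The blueprint}: Let $\Phi$ be given by Fact \ref{morley-fact} for $M^\ast$. In $\EM (I, \Phi)$, define $N_u$ by the formula in (a), for every finite set $u$ of elements. Each instance of (a) concerns a finitely generated substructure, so (a) holds in $\EM (I, \Phi)$. The $\tau (\K)$-reduct of any substructure $A$ of $M^\ast$ or of $\EM (I, \Phi)$ is therefore the directed union of the $N_u$ with $u \subseteq A$. So these reducts are in $\K$, and inclusions between them are $\K$-embeddings. In particular $\Phi$ is a blueprint for $\K$. Place $E (I)$ inside $\sea$. An embedding of $\operatorname{cl} (v \cup \{c\})$ into $M^\ast$ then extends to an automorphism of $\sea$, so (b) and (c) also hold in $\EM (I, \Phi)$.

\underline{Realizing types}: Let $J \subsetneq I$, $c \in I \setminus J$, and $p \in \gS (E (J))$. Note that $c \notin E (J)$: if $c$ were the value of a term on $J$, then by indiscernibility so would be a new point inserted into $I$ next to $c$.

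By Lemma \ref{union-lem}, $p = \bp \rest E (J)$ with $\bp$ based on $N_u$ for some finite $u \subseteq E (J)$. By (b), some $a := g_\xi (u, c)$ realizes $\bp \rest N_u$. By Lemma \ref{union-lem} again, $a \models \bq \rest E (J)$ with $\bq$ based on $N_v$, for some finite $v$ with $u \subseteq v \subseteq E (J)$. By (c), $a \models \br \rest N_v$ with $\br$ based on $N_u$. Uniqueness over $N_u$ gives $\bp = \br$, and uniqueness over $N_v$ gives $\br = \bq$. So $a \in E (I)$ realizes $p$.
\end{proof}

We keep this blueprint for the rest of the section.

\begin{cor}\label{solv-cor}
Let $\lambda > \mu$.
\begin{enumerate}
\item If $|I| = \lambda$, then $E (I)$ is saturated and superlimit. Thus $\K$ is uniformly $(\mu^+, \mu^+)$-solvable.
\item The limit models over any given $M_0 \in \K_\lambda$ are saturated and are isomorphic over $M_0$. Thus $\K$ has a unique limit model of size $\lambda$.
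\end{enumerate}
\end{cor}
\begin{proof} \
\begin{enumerate}
\item A submodel of $E (I)$ of size less than $\lambda$ lies in $E (J)$ for some $J \subsetneq I$, so $E (I)$ is saturated. It is superlimit by Fact \ref{basic-fact}(\ref{sat}) and Lemma \ref{union-lem}.
\item Let $J \subseteq I$ with $|J| = |I \setminus J| = \lambda$. Adding the points of $I \setminus J$ one at a time, we see from Fact \ref{basic-fact}(\ref{univ}) that $E (I)$ is universal over $E (J)$. Adding them instead in $\delta$ batches of size $\lambda$, we conclude that $E (I)$ is a $(\lambda, \delta)$-limit over $E (J)$ for \emph{every} limit $\delta < \lambda^+$. By the first part we may assume that $M_0 \lea E (J)$, and then the same holds over $M_0$. By Fact \ref{basic-fact}(\ref{lim}), every limit model over $M_0$ is isomorphic to $E (I)$ over $M_0$. \qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{frame-cor}
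For $\lambda > \mu$, the saturated models of size $\lambda$ form a skeleton of $\K_\lambda$ that carries a good $\lambda$-frame in which all nonalgebraic types are basic.
\end{cor}
\begin{proof}
We have seen that $\K$ is stable in $\lambda$ and that the saturated models are dense in $\K_\lambda$ and closed under chains of length less than $\lambda^+$. For a type $p$ over such a model $N$, let $\hat p$ be the unique invariant type based on $N$ with $\hat p \rest N = p$. Say that $p$ does not fork over $M \lea N$ if $\hat p$ is based on $M$, or equivalently if $\hat p = \widehat{p \rest M}$.

Invariance, density, monotonicity, transitivity, and uniqueness are immediate. Local character is Lemma \ref{lc-lem}, and continuity follows from local character and transitivity. The nonforking extension of $p \in \gS (M)$ to $N$ is $\hat p \rest N$, which exists by Lemma \ref{ext-lem}. It is nonalgebraic if $p$ is. Indeed, if $a \in N$ realizes it and $B \lea N$ is a model of size $\mu$ containing $a$, then $a$ is the only realization of $\hat p \rest B$, so $a \in M$ by Lemma \ref{conv-lem}.

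For symmetry, let $\gtp (a / M_2)$ not fork over $M$ and let $b \in M_2$. Put $\kappa := \LS^+ \le \mu$, and consider the ordinals $i_1 := \kappa$ and $i_2 := \kappa + \kappa$. Let $J := \lambda \setminus \{i_1, i_2\}$. As $E (J)$ is saturated, we can place $E (\lambda)$ in $\sea$ so that $E (J) = M$. Each $N_\ell := E (J \cup \{i_\ell\})$ realizes all types over $M$, so we can also arrange that $b \in N_2$.

\underline{Claim}: For $\ell = 1, 2$ and $d \in N_\ell$, $\gtp (d / N_{3 - \ell})$ does not fork over $M$.

\underline{Proof of Claim}: Write $d = t (\bar j, i_\ell)$ for a term $t$ and $\bar j$ in $J$. Let $M_0 \lea M$ have size $\mu$ and contain $t (\bar j, i)$ for all $i \in J$ below $i_\ell$. Any $B \lea N_{3 - \ell}$ of size $\LS$ lies in $E (Y)$ for some $Y \subseteq \lambda \setminus \{i_\ell\}$ of size less than $\kappa$ that contains $\bar j$. Since $i_\ell$ has cofinality $\kappa$, there is $i \in J$ with $\sup (Y \cap i_\ell) < i < i_\ell$. Then $t (\bar j, i) \in M_0$ realizes $\gtp (d / B)$. Now apply parts (\ref{coheir}) and (\ref{ns}) of Lemma \ref{inv-lem}. $\dagger_{\text{Claim}}$

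Let $p := \gtp (a / M)$ and let $a' \in N_1$ realize $p$. By the Claim, $a' \models \hat p \rest N_2$. A realization of $\hat p$ over a model containing $M_2 \cup N_2$ is conjugate to $a'$ over $N_2$ and to $a$ over $M_2$. So some $f \in \Aut (\sea / M \cup \{b\})$ sends $a'$ to $a$. Then $M_1 := f[N_1]$ contains $M$ and $a$, and by the Claim $\gtp (b / M_1)$ does not fork over $M$.
\end{proof}

\section{The equivalence below the Hanf number}

\begin{proof}[Proof of Corollary \ref{main-cor}]
By Fact \ref{stab-fact}, the stability cardinals are unbounded in $H_1$, and some $\mu < H_1$ satisfies Hypothesis \ref{stable-hyp}. Every larger stability cardinal then satisfies it as well. We pass through an auxiliary condition, similar to one used in \cite{GV17}:
\begin{itemize}
\item[$(\ast)$] For some stability cardinal $\lambda \in (\mu, H_1)$, all limit models of size $\lambda$ are $\mu^+$-saturated.
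\end{itemize}

\underline{(1) implies (2)--(7)}: Let $\nu \in [\mu + \mu_1, H_1)$ be a stability cardinal. Section \ref{solv-sec} applies with $\nu$ in place of $\mu$. Lemmas \ref{ext-lem} and \ref{union-lem} and Corollaries \ref{solv-cor} and \ref{frame-cor} give (2)--(7), with $\mu_\ell := \nu^+ < H_1$.

\underline{(6) implies (4)}: This holds by definition.

\underline{(3) implies $(\ast)$}: Take a stability cardinal $\lambda \in (\mu + \mu_3, H_1)$. Every limit model of size $\lambda$ is isomorphic to a $(\lambda, \mu^+)$-limit, which is $\mu^+$-saturated.

\underline{(4) implies $(\ast)$}: Take a stability cardinal $\lambda \in (\mu + \mu_4, H_1)$. Every model of size $\lambda$ extends to a copy of the superlimit. So for each limit $\delta < \lambda^+$, some $(\lambda, \delta)$-limit is the union of a chain of such copies, and hence is itself a copy. By Fact \ref{basic-fact}(\ref{lim}), all limit models of size $\lambda$ are isomorphic, and we conclude as in the previous case.

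\underline{Each of (2) and (5) implies $(\ast)$}: There is $\nu \in [\mu, H_1)$ such that increasing chains of $\nu^+$-saturated models have $\nu^+$-saturated unions. Under (5) this is clear. Under (2), apply Theorem \ref{frame-thm} to a stability cardinal $\nu \in [\mu + \mu_2, H_1)$. Now take a stability cardinal $\lambda \in (\nu, H_1)$. For each limit $\delta < \lambda^+$, build a $(\lambda, \delta)$-limit from a chain in which $M_{i+1}$ is a $(\lambda, \nu^+)$-limit over $M_i$. It is $\nu^+$-saturated, and by Fact \ref{basic-fact}(\ref{lim}) so is every $(\lambda, \delta)$-limit.

\underline{$(\ast)$ implies (1)}: By Theorem \ref{limit-thm}, $\K$ has no long splitting chains in $\lambda$. So Section \ref{solv-sec} applies with $\lambda$ in place of $\mu$, and by Corollary \ref{solv-cor} the limit models of any size $\lambda' > \lambda$ are saturated. By Theorem \ref{limit-thm} again, $\K$ has no long splitting chains in $\lambda'$. Thus (1) holds with $\mu_1 := \lambda$.
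\end{proof}

\begin{remark}
Deleting the upper bound $H_1$ throughout proves the eventual form of the equivalence, stated in the abstract of \cite{GV17}. (If $\K$ is only $\chi$-tame, first replace it by $\K_{\ge \chi}$.)
\end{remark}

\begin{remark}
As a hypothesis, each of (1)--(6) was used in just one suitably chosen cardinal; compare \cite[5.5]{GV17}. That variant also allows solvability in a cardinal not assumed to be a stability cardinal, by quoting the Shelah--Villaveces theorem \cite{SV99, BGVV17}. Corollary \ref{main-cor} does not need that theorem, and we have not reproved it.
\end{remark}

\section{Future work}

Lemma \ref{conv-lem} needs $\mu$ to be large enough that the order property of length $\mu^+$ fails. This costs nothing in Corollary \ref{main-cor}, but the results of \cite{VV17} on limit models and unions of saturated models hold without it.

\begin{question}
Does Theorem \ref{blueprint-thm} hold whenever $\K$ has a monster model, is $\mu$-tame and stable in $\mu$, and has no long splitting chains in $\mu$? Can the blueprint be taken of size $\mu$?
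\end{question}

\end{document}
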